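\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hD}{\hat{\mathcal{D}}}
\newcommand{\ab}{\mathbf{a},\mathbf{b}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\pagestyle{plain}

\title{Cauchy's determinant and the $\mathcal{W}_{1+\infty}$ algebra with negative integral central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Linshaw states that for $n\geq 1$, the vertex algebra $\mathcal{W}_{1+\infty,-n}$ is the quotient of the vacuum module by one singular vector of weight $(n+1)^2$, and is minimally strongly generated by $n^2+2n$ fields. We give a short proof. It rests on an explicit linear functional, a sum over cyclic permutations, which vanishes on Wick products and takes each of Weyl's determinantal relations to a nonzero multiple of a Cauchy determinant. This yields all the decoupling relations at once, and their minimality as well. We also show that the subvariety of $\mathbb{C}^{n^2+2n}$ parametrizing the irreducible, highest-weight modules has dimension at most $2n$.
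\end{abstract}

\maketitle

\section{Introduction}

Let $\hD$ be the Kac-Peterson central extension \cite{KP} of the Lie algebra of differential operators on the circle, whose quasi-finite representations were classified in \cite{KRI}. Frenkel-Kac-Radul-Wang \cite{FKRW} showed that its vacuum module $\cM_c$ of central charge $c$ is a vertex algebra, with free generators $J^m$ of weight $m+1$ for $m\geq 0$. We write $\cI_c$ for the maximal proper graded submodule, $\cW_{1+\infty,c}$ for the simple vertex algebra $\cM_c/\cI_c$, and $j^m$ for the image of $J^m$. The ideal $\cI_c$ vanishes unless $c$ is an integer. When $c=n$ is a positive integer, the quotient is $\cW(\mathfrak{gl}_n)$, and the first $n$ fields generate it strongly \cite{FKRW}.

For $c=-n$, Kac-Radul \cite{KRII} identified $\cW_{1+\infty,-n}$ with the $GL_n$-invariants in the $\beta\gamma$-system of rank $n$. Wang \cite{Wa} determined its structure for $n=1$, and Adamovi\'c \cite{A} constructed a family of modules for every $n$. Blumenhagen-Eholzer-Honecker-Hornfeck-H\"ubel \cite{BEHHH} predicted that the first $n^2+2n$ fields should suffice. Using classical invariant theory, as proposed in \cite{EFH}, Linshaw \cite{LI} confirmed this by establishing the following two statements, for all $n\geq 1$ and $l=n^2+2n$.

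\begin{itemize}
\item The ideal $\cI_{-n}$ is generated by a singular vector of weight $(n+1)^2$, and up to scalars there is no other singular vector of this weight.
\item This vector can be scaled to have the form $J^l-P(J^0,\dots,J^{l-1})$, with $P$ a normally ordered polynomial. The fields $j^0,\dots,j^{l-1}$ form a minimal strong generating set for $\cW_{1+\infty,-n}$.
\end{itemize}

The relations among the $j^m$ are quantum corrections of determinants of size $n+1$. The difficulty is to show that one coefficient of the correction, the \emph{remainder}, is not zero. In \cite{LI} this is done indirectly, by comparing algebras of different rank with the help of a series of lemmas on reordering Wick products. Later work on related orbifolds computes the remainder by a recursion on the rank \cite{LII,CL}; see \cite{LL} for a survey. The closest precedent for our result is \cite{LII}, where the recursion for the $Sp_{2n}$-invariants of the $\beta\gamma$-system is solved in closed form. Our formula (\ref{remainder}) is the $GL_n$ counterpart of that solution.

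In this paper we prove both statements without a recursion or an induction on $n$. On the polynomial ring in variables $Q_{a,b}$, consider the linear functional
$$\tau(Q_{a_1,b_1}\cdots Q_{a_k,b_k})=\sum_{\sigma}\ \prod_{r=1}^k\frac{1}{a_r+b_{\sigma(r)}+1},$$
where $\sigma$ runs over the $k$-cycles. The identity $\frac{1}{u+v}\big(\frac1u+\frac1v\big)=\frac{1}{uv}$ shows that $\tau$ kills Wick products, so it reads off the remainder. All $k$-cycles have the same sign, so $\tau$ sends a determinant to a nonzero multiple of a Cauchy determinant. This proves the second statement (Theorems \ref{decoupling} and \ref{strong}). The first follows by inverting a triangular matrix (Theorem \ref{singular}).

The framework of corrected determinants and remainders is that of \cite{LI}, where versions of the formulas in Lemma \ref{modes} also appear. The functional $\tau$ seems to be new; its shape is suggested by Wick's theorem, which writes a connected correlation function of bilinear fields as a sum over cycles. Apart from generalities on vertex algebras, the proof of the two statements uses only the Kac-Radul realization, Weyl's second fundamental theorem, and Cauchy's determinant formula.

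As in \cite{LI}, it follows that the irreducible, admissible $\cW_{1+\infty,-n}$-modules are highest-weight modules, indexed by a closed subvariety of $\C^{n^2+2n}$. That subvariety was shown in \cite{LI} to be proper. In the last section we recover this by bounding its dimension by $2n$.

\section{Vertex algebras}

We refer to \cite{K} for the basic theory. An element $u$ of a vertex algebra $\cA$ has a field $u(z)=\sum_k u(k)z^{-k-1}$, and we let $u(z)_-$ and $u(z)_+$ be the sums over $k<0$ and $k\geq 0$. The Wick product $\no{uv}=u(-1)v$ has field
\begin{equation}\label{wick} u(z)_-\,v(z)+v(z)\,u(z)_+ .\end{equation}
Iterated Wick products are nested from the right. A \emph{normally ordered monomial} in a subset $S\subset \cA$ is an iterated Wick product of elements $\partial^k s$ with $s\in S$ and $k\geq 0$; the empty product is $1$. A \emph{normally ordered polynomial} is a linear combination of these, and we denote the space of all of them by $\langle S\rangle$. The set $S$ \emph{strongly generates} $\cA$ if $\langle S\rangle=\cA$. It is \emph{minimal} if no proper subset has this property.

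Suppose that $\cA=\bigoplus_{N\geq 0}\cA[N]$ is graded by weight, with $\cA[0]=\C$. Let $\cA_+=\bigoplus_{N>0}\cA[N]$, and let $C_1(\cA)$ be the span of all $\partial u$ and $\no{uv}$ with $u,v\in\cA_+$. The following criterion is standard \cite{LiI}, and we include its proof.

\begin{lemma}\label{criterion} A set $S\subset\cA_+$ of homogeneous elements strongly generates $\cA$ if and only if its image spans $\cA_+/C_1(\cA)$.\end{lemma}

\begin{proof} Every normally ordered monomial other than $1$ and the elements of $S$ lies in $C_1(\cA)$, so the condition is necessary. Conversely, assume the condition, and suppose that $\langle S\rangle$ contains $\cA[N']$ for all $N'<N$. Since $\langle S\rangle$ is stable under $\partial$, it suffices to show that it contains each $\no{uv}$ of weight $N$, where $v\in\cA_+$ and $u=\no{u_1\cdots u_r}$ is a normally ordered monomial in $S$ with $r\geq 1$.

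By (\ref{wick}), $u(z)$ is the sum of $u_r(z)_+\cdots u_1(z)_+$ and of terms whose leftmost factor is some $u_i(z)_-$. The first term contains only negative powers of $z$, so it does not contribute to $u(-1)$. Hence $\no{uv}$ is a sum of vectors $s(k)w$ with $s\in S$, $k<0$, and $w$ of weight less than $N$. These lie in $\langle S\rangle$. \end{proof}

\section{The algebra $\mathcal{W}_{1+\infty,-n}$}

Fix $n\geq 1$, put $l=n^2+2n$, and abbreviate $\cM_{-n}$, $\cI_{-n}$, $\cW_{1+\infty,-n}$ to $\cM$, $\cI$, $\cW$. The mode $J^m(k)$ represents the differential operator $-t^k\partial_t^m$, and $\cM$ is induced from a vacuum vector killed by all $J^m(k)$ with $k\geq 0$. A homogeneous vector is \emph{singular} if it is killed by the weight-lowering modes, namely the $J^m(k)$ with $k>m$.

Define $\Omega_{a,b}\in\cM$ of weight $a+b+1$, for $a,b\geq 0$, by
$$\Omega_{a,0}=J^a,\qquad \Omega_{a,b+1}=\Omega_{a+1,b}-\partial\Omega_{a,b}.$$
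The $\Omega_{a,b}$ with $a+b=m$ form a basis for the span of $J^m,\partial J^{m-1},\dots,\partial^mJ^0$, and each contains $J^m$ with coefficient $1$. Order the pairs $(a,b)$ lexicographically. By the Poincar\'e-Birkhoff-Witt theorem, the \emph{ordered monomials}
\begin{equation}\label{pbw}\no{\Omega_{a_1,b_1}\cdots\Omega_{a_k,b_k}},\qquad (a_1,b_1)\leq\cdots\leq(a_k,b_k),\end{equation}
are a basis for $\cM$. Filtering by the number of factors, we get
$$\gr\cM=R=\C[Q_{a,b}\mid a,b\geq 0],$$
where $Q_{a,b}$ is the symbol of $\Omega_{a,b}$ and has weight $a+b+1$. The mode $\Omega_{a,b}(-1)$ induces multiplication by $Q_{a,b}$. For $k\geq 0$, the mode $\Omega_{a,b}(k)$ preserves the filtration and induces a derivation of $R$. These are standard consequences of the commutator formula \cite{LiII}.

Let $\cS$ be the $\beta\gamma$-system with generators $\beta^i,\gamma^i$ for $1\leq i\leq n$, and nontrivial operator products $\beta^i(z)\gamma^i(w)\sim(z-w)^{-1}$. As a vector space it is the polynomial ring in
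$$x_{i,a}=\partial^a\beta^i,\qquad y_{i,b}=(-\partial)^b\gamma^i,\qquad a,b\geq 0,$$
on which the negative modes of $\beta^i,\gamma^i$ act by multiplication. Products written without colons are taken in this commutative ring. Set $q_{a,b}=\sum_{i}x_{i,a}y_{i,b}$, so that $\partial q_{a,b}=q_{a+1,b}-q_{a,b+1}$. We quote two theorems.

\begin{thm}[Kac-Radul \cite{KRII}] There is a vertex algebra homomorphism $\pi:\cM\to\cS$ with $\pi(J^m)=q_{m,0}$, and its kernel is $\cI$.\end{thm}

We identify $\cW$ with the image of $\pi$. Then $j^m=q_{m,0}$ and $\pi(\Omega_{a,b})=q_{a,b}$.

\begin{thm}[Weyl \cite{We}] Let $\rho:R\to\cS$ be the ring homomorphism with $\rho(Q_{a,b})=q_{a,b}$. Its kernel $I_n$ is generated by the determinants
$$d_{\ab}=\det\big(Q_{a_r,b_s}\big)_{r,s=0}^n,$$
where $\mathbf a=(a_0<\cdots<a_n)$ and $\mathbf b=(b_0<\cdots<b_n)$ are lists of nonnegative integers.\end{thm}

The weight of $d_{\ab}$ is $n+1+\sum_r(a_r+b_r)$. Its least value is $(n+1)^2=l+1$, attained only for $\mathbf a=\mathbf b=(0,\dots,n)$. We call this determinant $d_0$.

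The next lemma is the only calculation with fields that we need. We use the convention $1/r!=0$ for $r<0$.

\begin{lemma}\label{modes} For $0\leq k\leq a+b$, the mode $q_{a,b}(k)$ acts on the polynomial ring $\cS$ as the derivation
\begin{equation}\label{modeformula}\begin{split}
x_{i,c}&\mapsto-\frac{(b+c)!}{(b+c-k)!}\,x_{i,a+b+c-k},\\
y_{i,d}&\mapsto(-1)^k\frac{(a+d)!}{(a+d-k)!}\,y_{i,a+b+d-k}.
\end{split}\end{equation}
For $k=-1$, it acts as this derivation plus multiplication by $q_{a,b}$.\end{lemma}

\begin{proof} Omitting the index $i$, we have
\begin{align*}
x_a(z)_-&=\sum_{r\geq 0}\frac{z^r}{r!}\,x_{a+r}, & x_a(z)_+&=-\sum_{d\geq 0}\frac{(a+d)!}{(-z)^{a+d+1}}\,\frac{\partial}{\partial y_d},\\
y_b(z)_-&=\sum_{r\geq 0}\frac{(-z)^r}{r!}\,y_{b+r}, & y_b(z)_+&=-\sum_{c\geq 0}\frac{(b+c)!}{z^{b+c+1}}\,\frac{\partial}{\partial x_c}.
\end{align*}
By (\ref{wick}), $q_{a,b}(z)$ is the sum over $i$ of
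$$x_a(z)_-y_b(z)_-+x_a(z)_-y_b(z)_++y_b(z)_-x_a(z)_++y_b(z)_+x_a(z)_+.$$
Take the coefficient of $z^{-k-1}$. The first term contributes only for $k=-1$, the next two give (\ref{modeformula}), and the last contributes only for $k>a+b$. \end{proof}

Define a derivation $L_{a,b}$ of $R$, and a product $Q_{a,b}*F$ for $F\in R$, by
$$L_{a,b}\,Q_{c,d}=\frac{Q_{a+b+c+1,d}}{b+c+1}+\frac{Q_{c,a+b+d+1}}{a+d+1},\qquad Q_{a,b}*F=Q_{a,b}F-L_{a,b}F.$$
The case $k=-1$ of the lemma says that
\begin{equation}\label{star}\no{q_{a,b}\,\rho(F)}=\rho(Q_{a,b}*F).\end{equation}
Let $\theta:\cM\to R$ be the linear map sending the ordered monomial (\ref{pbw}) to
$$Q_{a_1,b_1}*(Q_{a_2,b_2}*\cdots*(Q_{a_k,b_k}*1)\cdots).$$
This equals $Q_{a_1,b_1}\cdots Q_{a_k,b_k}$ plus terms of lower degree. So $\theta$ is a weight-preserving linear isomorphism, and the top-degree part of $\theta(u)$ is the symbol of $u$. By (\ref{star}) we have $\pi=\rho\circ\theta$, and therefore
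$$\cW=\rho(R),\qquad \cI=\theta^{-1}(I_n),\qquad \gr\cI=I_n.$$
Put $D_{\ab}=\theta^{-1}(d_{\ab})$ and $D_0=\theta^{-1}(d_0)$.

\begin{thm}\label{singular} The vector $D_0$ is singular, and it generates $\cI$ as a $\hD$-module and hence as an ideal. Every singular vector of positive weight at most $(n+1)^2$ is a multiple of $D_0$.\end{thm}

\begin{proof} Since $\cI=\theta^{-1}(I_n)$, the submodule $\cI$ vanishes below weight $(n+1)^2$ and is spanned by $D_0$ in that weight. Thus $D_0$ is singular. A singular vector of positive weight generates a proper graded submodule, so it lies in $\cI$. This gives the last assertion.

Let $\cK\subset\cI$ be the submodule generated by $D_0$. Then $\gr\cK$ is an ideal of $R$ which contains $d_0$ and is stable under the derivations induced by $\Omega_{a,b}(k)$ for $k\geq 0$. As $\pi$ is injective on the span of the $\Omega_{c,d}$, the derivations with $k=a+b-1$ can be read off from (\ref{modeformula}). We claim that $\gr\cK$ is stable under
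$$E_c=\sum_{d}Q_{c+1,d}\frac{\partial}{\partial Q_{c,d}},\qquad E'_d=\sum_{c}Q_{c,d+1}\frac{\partial}{\partial Q_{c,d}}.$$
Fix $M$, and consider polynomials in the $Q_{c,d}$ with $c,d\leq M$. For $b=M+2$ and $1\leq a\leq M+1$, the mode $\Omega_{a,b}(a+b-1)$ acts on them as
$$-\sum_{c=a-1}^{M}\frac{(b+c)!}{(c+1-a)!}\,E_c .$$
This system is triangular with nonzero diagonal, so we can solve it for $E_0,\dots,E_M$. Since $M$ is arbitrary, every $E_c$ preserves $\gr\cK$. Exchanging the roles of $a$ and $b$ gives the same for $E'_d$.

If $c$ occurs in $\mathbf a$ and $c+1$ does not, then $E_c\,d_{\ab}$ is the determinant obtained by replacing $c$ with $c+1$ in $\mathbf a$. The $E'_d$ act in the same way on $\mathbf b$. Any increasing list is reached from $(0,\dots,n)$ by such steps, if we raise the last entry first and work backwards. Hence $\gr\cK$ contains every $d_{\ab}$. It follows that $\gr\cK=\gr\cI$, and so $\cK=\cI$. \end{proof}

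We turn to the remainder. Put $h(a,b)=1/(a+b+1)$, and define a linear map $\tau:R\to\C$ by $\tau(1)=0$ and
$$\tau(Q_{a_1,b_1}\cdots Q_{a_k,b_k})=\sum_{\sigma}\ \prod_{r=1}^k h(a_r,b_{\sigma(r)}),$$
where $\sigma$ runs over the $(k-1)!$ permutations of $\{1,\dots,k\}$ having a single cycle. This set is closed under conjugation, so the order of the factors does not matter. In particular, $\tau(Q_{a,b})=1/(a+b+1)$.

\begin{lemma}\label{key} If $F\in R$ has no constant term, then $\tau(Q_{a,b}*F)=0$.\end{lemma}

\begin{proof} Write $(a,b)=(a_0,b_0)$ and $w=a_0+b_0+1$. We may assume that $F=Q_{a_1,b_1}\cdots Q_{a_k,b_k}$ with $k\geq 1$. Then $L_{a_0,b_0}F$ is a sum of $2k$ terms. Each is obtained from $F$ either by adding $w$ to one index $a_r$ and multiplying by $h(a_r,b_0)$, or by adding $w$ to one index $b_s$ and multiplying by $h(a_0,b_s)$.

Fix a $k$-cycle $\sigma$ and an index $r$, and let $s=\sigma(r)$. In the product attached to $\sigma$, the indices $a_r$ and $b_s$ occur only in the factor $h(a_r,b_s)$. Put $u=a_r+b_0+1$ and $v=a_0+b_s+1$, so that $u+v=a_r+b_s+w+1$. The two terms which shift $a_r$ and $b_s$ together replace this factor by
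$$\Big(\frac1u+\frac1v\Big)\frac{1}{u+v}=\frac{1}{uv}=h(a_r,b_0)\,h(a_0,b_s).$$
The result is the product attached to the $(k+1)$-cycle obtained from $\sigma$ by inserting $0$ between $r$ and $s$. Every $(k+1)$-cycle on $\{0,\dots,k\}$ arises from exactly one pair $(\sigma,r)$. Summing over these pairs gives $\tau(L_{a_0,b_0}F)=\tau(Q_{a_0,b_0}F)$. \end{proof}

\begin{thm}\label{decoupling} Let $m+1$ be the weight of $D_{\ab}$. There is a normally ordered polynomial $P$ such that $D_{\ab}=\lambda J^m-P(J^0,\dots,J^{m-1})$, where
\begin{equation}\label{remainder}
\lambda=(-1)^n\,n!\,(m+1)\,\frac{\prod_{r<s}(a_s-a_r)(b_s-b_r)}{\prod_{r,s}(a_r+b_s+1)}\neq 0.
\end{equation}
In particular, a nonzero multiple of $D_0$ has the form $J^l-P(J^0,\dots,J^{l-1})$.\end{thm}

\begin{proof} Expand $D_{\ab}$ in the basis (\ref{pbw}), and let $\lambda$ be the sum of the coefficients of the monomials with one factor. Each of these monomials differs from $J^m$ by derivatives of $J^0,\dots,J^{m-1}$. For reasons of weight, the longer monomials involve only $J^0,\dots,J^{m-1}$. So $D_{\ab}$ has the stated form.

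The functional $\tau\circ\theta$ takes the value $1/(m+1)$ on each monomial with one factor, and it kills the longer ones by Lemma \ref{key}. Thus $\lambda=(m+1)\,\tau(d_{\ab})$. Letting $\sigma$ run over the $(n+1)$-cycles and $\nu$ over all permutations of $\{0,\dots,n\}$, we find
\begin{align*}
\tau(d_{\ab})&=\sum_\sigma\sum_\nu\sgn(\nu)\prod_{r=0}^n h(a_r,b_{\nu\sigma(r)})\\
&=\sum_\sigma\sgn(\sigma)\det\big(h(a_r,b_s)\big)=(-1)^n\,n!\,\det\Big(\frac{1}{a_r+b_s+1}\Big).
\end{align*}
By Cauchy's formula, the last determinant is the fraction in (\ref{remainder}). \end{proof}

For example, when $n=1$ the definitions give
$$D_0=\no{\Omega_{0,0}\Omega_{1,1}}-\no{\Omega_{0,1}\Omega_{1,0}}+\tfrac12\partial\Omega_{1,1}-\tfrac13J^3,$$
and when $n=2$, formula (\ref{remainder}) gives $\lambda=\frac1{120}$ for $D_0$. Both agree with the computer calculations in \cite{LI}. Our $\Omega_{a,b}$ is $(-1)^b$ times the one used there, which changes the sign of $D_0$ in these two cases.

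\begin{thm}\label{strong} For all $n\geq 1$, the set $\{j^0,j^1,\dots,j^{n^2+2n-1}\}$ is a minimal strong generating set for $\cW_{1+\infty,-n}$.\end{thm}

\begin{proof} For $m\geq l$, take $\mathbf a=(0,\dots,n-1,n+m-l)$ and $\mathbf b=(0,\dots,n)$. Then $D_{\ab}$ has weight $m+1$ and $\pi(D_{\ab})=0$, so Theorem \ref{decoupling} shows that $j^m\in C_1(\cW)$. The set of all $j^m$ strongly generates $\cW$, so by Lemma \ref{criterion}, the fields $j^0,\dots,j^{l-1}$ already do.

Now let $m<l$. The ideal $I_n$ vanishes in weight $m+1$, so $\tau$ descends through $\rho$ to a functional on $\cW[m+1]$. By (\ref{star}) and Lemma \ref{key}, it kills every iterated Wick product of two or more of the $q_{a,b}$, taken in any order. It also kills $\partial q_{a,b}=q_{a+1,b}-q_{a,b+1}$. Hence it kills every normally ordered monomial of weight $m+1$ in the $j^r$, except $j^m$ itself. Since $\tau(j^m)=1/(m+1)$, the generator $j^m$ cannot be omitted. \end{proof}

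By Lemma \ref{criterion}, the images of $j^0,\dots,j^{l-1}$ are thus a basis for $\cW_+/C_1(\cW)$. So any homogeneous strong generating set has an element of each weight $1,\dots,n^2+2n$.

\begin{remark} The uniqueness in Theorem \ref{singular} concerns weight $(n+1)^2$, as in the introduction of \cite{LI}. The body of that paper (in its arXiv version) states it without a restriction on the weight, but the restriction is needed. Consider the $\hD$-module map
$$f:\cM_{-n}\to\cW_{1+\infty,-n-1}\otimes\cW_{1+\infty,1},\qquad 1\mapsto 1\otimes 1.$$
The definition of $\theta$ does not involve $n$. So the component of $f(D_0)$ in $\cW_{1+\infty,-n-1}\otimes 1$ is $d_0$ evaluated in rank $n+1$, which is nonzero. The target is strongly finitely generated, so its weight $N$ subspace has dimension $e^{O(\sqrt N)}$. The dimension of $\cM_{-n}[N]$ is the number of plane partitions of $N$, which grows faster. Hence $\ker f\neq 0$, and a vector of lowest weight in $\ker f$ is singular, has positive weight, and is not a multiple of $D_0$. \end{remark}

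\section{The representation theory of $\mathcal{W}_{1+\infty,-n}$}

We use the following facts about the Zhu algebra $A(\cW)$ \cite{Z}. Its irreducible modules correspond bijectively to the irreducible, admissible $\cW$-modules, by taking the lowest graded piece. It is generated by the images of any homogeneous strong generating set. Finally, let $C_2(\cW)$ be the span of all $\no{(\partial u)v}$. The Wick product makes $B=\cW/C_2(\cW)$ a commutative, associative, graded algebra, and $B$ maps onto the associated graded algebra of $A(\cW)$ for the weight filtration.

The algebra $A(\cW)$ is commutative, being a quotient of the polynomial ring $A(\cM)$ \cite{FKRW}. By Theorem \ref{strong}, it has $n^2+2n$ generators, so its maximal ideals form a closed subvariety $X_n\subset\C^{n^2+2n}$. The irreducible $A(\cW)$-modules are one-dimensional. Hence the irreducible, admissible $\cW$-modules are highest-weight modules, and they correspond bijectively to the points of $X_n$.

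\begin{thm} For all $n\geq 1$ we have $\dim X_n\leq 2n$. In particular, $X_n$ is a proper subvariety of $\C^{n^2+2n}$.\end{thm}

\begin{proof} We use the usual straightening argument for Hankel determinants; compare \cite{C}. The algebra $B$ is generated by the images $t_m$ of the $j^m$. Derivatives vanish in $B$, so $q_{a,b}$ has image $t_{a+b}$. The relation $\pi(D_{\ab})=0$ therefore expresses $\det(t_{a_r+b_s})$ as a polynomial in the $t_m$ of the same weight and of degree at most $n$.

Suppose that $m_0,\dots,m_n\geq 0$ satisfy $m_{r+1}\geq m_r+2$, and take $a_r=r$ and $b_r=m_r-r$. The diagonal term of the determinant is $t_{m_0}\cdots t_{m_n}$. By the rearrangement inequality, every other term has a strictly smaller sum of squares of indices. Inducting on the degree and then on this sum, we see that $B$ is spanned by the monomials which are not divisible by any such product $t_{m_0}\cdots t_{m_n}$.

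Given one of these monomials, let $m$ be its least index, split off all the factors $t_m$ and $t_{m+1}$, and repeat. The process stops after at most $n$ steps. So the monomial is a product of at most $n$ blocks $t_m^{\,p}\,t_{m+1}^{\,p'}$ with $p\geq 1$. By division with remainder, a block is determined by its degree $p+p'$ and its weight $(m+1)(p+p')+p'$. There are thus at most $N^2$ blocks of weight at most $N$.

It follows that the $N$th filtered piece of $A(\cW)$ has dimension at most $(N^2+1)^n$. If $A(\cW)$ contains $e$ algebraically independent elements, this dimension grows at least as fast as a positive multiple of $N^e$. Hence $e\leq 2n$. \end{proof}

The bound equals the number of parameters in the family of modules constructed by Adamovi\'c, who conjectured that his family contains all the irreducible modules \cite{A}.

\end{document}
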